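\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.85cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F_2}
\newcommand{\K}{\mathcal K}
\newcommand{\Repart}{\operatorname{Re}}
\newcommand{\Impart}{\operatorname{Im}}

\title[Pluriharmonic mappings on arbitrary domains]{Global invertibility of pluriharmonic mappings on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove Kneser's theorem for pluriharmonic maps between arbitrary
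bounded domains in $\C^n$. A map that restricts to a homeomorphism of the
boundaries and takes the source into the target is a real-analytic
diffeomorphism. This removes both the Stein hypothesis and the manifold
hypothesis from a theorem of Kalaj and Zhong. The boundary map need only
have acyclic fibers, and this condition is also necessary when the two
closures are manifolds with boundary. For contractible sources, among
others, containment in the target is needed only near the boundary.
For proper maps into a bounded domain, with no boundary values assumed,
we characterize invertibility by the degree and by the cohomology over
small neighborhoods of boundary points.
\end{abstract}
\maketitle

\section{Introduction}

How regular must a domain be for boundary values to force a map to be
invertible? Kneser showed that the harmonic extension of a homeomorphism
between Jordan curves is injective as soon as it stays inside the target
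curve, which it always does for a convex target
\cite{Rado,Kneser,Choquet,Duren}. The theorem has been carried over to
finitely connected domains \cite{DH,Lyzzaik} and, for convex targets, to
irregular simply connected sources \cite{IKKO,IO}. It is false for
harmonic maps in three or more real dimensions \cite{Laugesen}.

Kalaj and Zhong recently proved it for pluriharmonic maps in every complex
dimension, settling questions from \cite{BH,Laugesen}. Their result
\cite[Theorem~1.1]{KZ} requires the source to be Stein and its closure to
be a topological manifold with boundary. For convex targets they dispense
with the first requirement and keep the second \cite[Corollary~1.5]{KZ}.
We show that neither is needed for any bounded target. We then weaken the
two remaining hypotheses, injectivity on the boundary and containment of
the image.

Domains are connected open sets, $n\ge1$, and $\C^n=\R^{2n}$. A map is
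pluriharmonic if each real component is locally the real part of a
holomorphic function. Homology and cohomology have coefficients in the
field $\F$ with two elements. A compact set is \emph{acyclic} if it has
the \v Cech cohomology of a point. A continuous map $\varphi:A\to B$ of
compact sets is \emph{acyclic} if $\varphi^{-1}(y)$ is acyclic for every
$y\in B$; such a map is onto. Homeomorphisms and cell-like maps are
acyclic. Between Jordan curves, the acyclic maps are the monotone
surjections.

\subsection*{Global invertibility without regularity of the domains}

\begin{theorem}[Kneser theorem for arbitrary domains]\label{thm:main}
Let $\Omega\subset\C^n$ and $D\subset\R^{2n}$ be bounded domains. Let
$F:\overline\Omega\to\R^{2n}$ be continuous and pluriharmonic in $\Omega$,
and let its boundary restriction be an acyclic map
$\partial\Omega\to\partial D$. If $F(\Omega)\subset D$, then $F$ is a
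real-analytic diffeomorphism of $\Omega$ onto $D$. If, moreover, the
boundary map is a homeomorphism, then so is
$F:\overline\Omega\to\overline D$.
\end{theorem}

The boundaries may have positive measure, fail to be locally connected,
and have infinitely generated cohomology. Containment cannot be omitted,
even for the ball \cite[Example~3.1]{KZ}. It can, however, be localized.

\begin{theorem}[Containment near the boundary]\label{thm:collar}
In Theorem~\ref{thm:main}, the hypothesis $F(\Omega)\subset D$ may be
replaced by $F(\Omega\setminus K)\subset D$ for some compact
$K\subset\Omega$, provided that one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $F|_{\Omega\setminus K}$ extends to a continuous map $\Omega\to D$.
\item $\partial\Omega$ is connected and $H_n(\Omega)=0$.
\end{enumerate}
\end{theorem}

Every contractible $\Omega$ satisfies (b). If $D$ is contractible, it is
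an absolute retract, so (a) holds after enlarging $K$.
Example~\ref{ex:slit} shows that some such proviso is needed for $n=1$.
We have not decided whether one is needed for $n\ge2$.

The last theorem assumes no boundary values. Let $F:U\to D$ be continuous
and let $y\in\partial D$. We call $F$ \emph{simple over $y$} if, for every
open neighborhood $W$ of $y$ and every $\lambda\in H^i(F^{-1}(W))$,
$i\ge0$, there is a smaller open neighborhood $W'$ of $y$ with
\[
 \lambda|_{F^{-1}(W')}\in F^*H^i(W'\cap D).
\]

\begin{theorem}[Characterization among proper maps]\label{thm:proper}
Let $\Omega\subset\C^n$ be any domain and let $D\subset\R^{2n}$ be a
bounded domain. A proper pluriharmonic map $F:\Omega\to D$ is a
real-analytic diffeomorphism if and only if it has odd degree and is
simple over every point of $\partial D$.
\end{theorem}

\smallskip
\noindent\emph{Sketch of the proofs.}
We keep the outer frame of the argument in \cite{KZ}. One computes the
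cohomology over half-spaces, recovers the point fibers from an incidence
space, and concludes by real analyticity and the pluriharmonic Lewy
theorem. The two hypotheses on the source enter \cite{KZ} in the first
step, and this is the step we replace.

Attach the complement of $D$ to $\Omega$ and extend $F$ by the identity.
This gives a proper map $f:Z\to\R^{2n}$. Cut a half-space into thin
parallel slabs, and take a compactly supported cohomology class of degree
$j\ne n$ on the preimage of one slab. Because the slab is thin, the class
can be represented inside $\Omega$. Morse theory on a covering of the
envelope of holomorphy then moves it off any compact subset of $\Omega$.
Near the boundary the class is the sum of a class from the target, which
vanishes in the thin slab, and a class in the kernel of $F$, which
vanishes because $F$ is simple. So only degree $n$ survives. Contributions
of different slabs then cannot cancel, and their total is zero for a
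topological reason. Finally, acyclic boundary values imply that $F$ is
simple, with no need for a collar. Section~\ref{sec:slabs} contains the
complex analysis and Appendix~\ref{app} the topology.

\subsection*{Boundary data and criteria for injectivity}

In the next three corollaries, $\Omega\subset\C^n$ is a bounded domain and
$F:\overline\Omega\to\R^{2n}$ is continuous and pluriharmonic in $\Omega$.

\begin{corollary}[Convex targets]\label{cor:convex}
If $D$ is a bounded convex domain and $F$ restricts to an acyclic map
$\partial\Omega\to\partial D$, then $F$ is a real-analytic diffeomorphism
of $\Omega$ onto $D$.
\end{corollary}

\begin{corollary}[The exact boundary condition]\label{cor:exact}
Let $D\subset\R^{2n}$ be a bounded domain. Suppose that $\overline\Omega$
and $\overline D$ are topological manifolds with boundaries
$\partial\Omega$ and $\partial D$. Then $F$ maps $\Omega$
diffeomorphically onto $D$ if and only if $F(\Omega)\subset D$ and $F$
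restricts to an acyclic map $\partial\Omega\to\partial D$.
\end{corollary}

In particular, $F$ is a self-diffeomorphism of the open unit ball exactly
when its boundary values form an acyclic self-map of the sphere.

\begin{corollary}[Criteria without a prescribed target]\label{cor:free}
Suppose that $F$ is injective on $\partial\Omega$, and put
$X=\{z\in\Omega:F(z)\in F(\partial\Omega)\}$. Then $F$ is injective on
$\overline\Omega$ if and only if $X$ is empty. If $\partial\Omega$ is
connected and $H_n(\Omega)=0$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $F$ is injective on $\overline\Omega$.
\item Each boundary point has a neighborhood in $\overline\Omega$ on which
$F$ is injective.
\item $X$ is compact.
\end{enumerate}
\end{corollary}

For the disk, the equivalence of (i) and (ii) is due to Alessandrini and
Nesi \cite[Theorem~1.7]{AN}. For the complex ball it can also be derived
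from the Jacobian criterion \cite[Corollary~5.2]{KZ}. Condition (iii)
assumes no injectivity at interior points.

\begin{corollary}[Pluriharmonic replacement]\label{cor:replace}
Let $h$ be a homeomorphism of an arbitrary domain $\Omega\subset\C^n$ onto
a bounded domain $D\subset\R^{2n}$. Let $F:\Omega\to D$ be pluriharmonic,
and suppose that $F(z)-h(z)\to0$ as $z$ leaves every compact subset of
$\Omega$. Then $F$ is a real-analytic diffeomorphism onto $D$.
\end{corollary}

Neither map has to extend to $\partial\Omega$. For the planar replacement
principle with a convex target and continuous boundary values, see
\cite[Section~4]{IKKO}.

\section{Slabs in the source}\label{sec:slabs}

Put $m=2n$. We write $H_j$ for singular homology, $H^j$ for sheaf
cohomology, and $H^j_c$ for sheaf cohomology with compact supports. On
compact sets $H^j$ is \v Cech cohomology, and on manifolds it is the dual
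of $H_j$. We use the following standard facts about locally compact
Hausdorff spaces; see \cite[Chapter~VIII]{Dold}, \cite{Iversen} and
\cite[Chapter~II]{KS}.

\begin{enumerate}[label=\textup{(T\arabic*)}]
\item For a closed set $A\subset Y$ there is an exact sequence
\[
 \cdots\to H^j_c(Y\setminus A)\to H^j_c(Y)\to H^j_c(A)
 \to H^{j+1}_c(Y\setminus A)\to\cdots .
\]
The first two maps are extension by zero and restriction. They commute
with each other, and the sequence is natural under proper maps. For an
increasing union of open sets, $H^j_c$ is the direct limit.
\item If $S$ is closed in an $m$-manifold $O$, then
$H^j_c(S)\cong H_{m-j}(O,O\setminus S)$. Restriction and extension by zero
correspond to inclusions of pairs.
\item Let $p:Y\to Y'$ be continuous. If $H^*_c$ vanishes on every fiber,
then $H^*_c(Y)=0$. If $p$ is proper with acyclic fibers, then $p^*$ is an
isomorphism on $H^*_c$ (the Vietoris--Begle theorem).
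\item The cohomology of a compact subset is the direct limit of that of
its open neighborhoods. The same holds with coefficients in a bounded
below complex of sheaves.
\end{enumerate}
Recall also that $H^j_c(\R^m)=0$ for $j\ne m$, and that $H^*_c$ vanishes
for a closed half-space and for a half-open interval.

Given a continuous real function $u$ on $Y$ and real numbers $a<b$, set
\[
 Y_{<b}=\{u<b\},\qquad Y[a,b)=\{a\le u<b\},
\]
and similarly for the other inequalities. For $0<\varepsilon<b-a$, the
\emph{shift}
\[
 \sigma_\varepsilon:H^j_c(Y[a,b))\longrightarrow
 H^j_c(Y[a+\varepsilon,b+\varepsilon))
\]
is restriction to $Y[a+\varepsilon,b)$ followed by extension by zero. Take
the direct limit, as $\varepsilon\downarrow0$, of the sequences (T1) for
the open sets $Y_{<a-\varepsilon}\subset Y_{<b-\varepsilon}$. The five
lemma gives
\begin{equation}\label{eq:shift}
 H^j_c(Y[a,b))=\bigcup_{0<\varepsilon<b-a}
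 \sigma_\varepsilon H^j_c(Y[a-\varepsilon,b-\varepsilon)).
\end{equation}

\begin{lemma}\label{lem:envelope}
Let $u$ be a real pluriharmonic function on a domain $\Omega\subset\C^n$.
Then $\Omega$ is an open subset of a Stein manifold $M$ to which $u$
extends pluriharmonically.
\end{lemma}

\begin{proof}
The envelope of holomorphy $\widetilde\Omega$ is a connected Stein Riemann
domain over $\C^n$ that contains $\Omega$ and to which all holomorphic
functions on $\Omega$ extend \cite[Section~5.4]{Hormander}. Thus
$2\partial u$ extends to a holomorphic one-form $\theta$, which is closed
by the identity theorem. Let $M\to\widetilde\Omega$ be the covering
defined by the kernel of the period homomorphism of $\Repart\theta$.
Coverings of Stein manifolds are Stein \cite{Stein}. Since
$\Repart\theta=du$ on $\Omega$, the inclusion of $\Omega$ lifts to an open
embedding in $M$. A suitable primitive of $\Repart\theta$ on $M$ is the
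required extension.
\end{proof}

The next lemma is a case of the Andreotti--Narasimhan theorem on Runge
pairs \cite{AnNa}; compare \cite[Lemma~2.1]{KZ}. We include the short
proof.

\begin{lemma}\label{lem:runge}
If $u$ is pluriharmonic on an $n$-dimensional Stein manifold $M$ and
$a<b$, then $H_i(M_{<b},M_{<a})=0$ for $i>n$.
\end{lemma}

\begin{proof}
Take a relative cycle carried by a compact pair
$(C_1,C_0)\subset(M_{<b},M_{<a})$. Adding $1/(b-u)$ to a nonnegative smooth
strictly plurisubharmonic exhaustion of $M$ gives such an exhaustion
$\rho$ of $M_{<b}$. Choose $a_0<a$ and $R$ with $u\le a_0$ and $\rho<R$ on
$C_0$. Let $\chi$ be a smooth convex nondecreasing function that vanishes
on $(-\infty,a_0]$ and has $\chi(a)>R$. Then $v=\rho+\chi\circ u$ is a
strictly plurisubharmonic exhaustion of $M_{<b}$, with $v<R$ on $C_0$ and
$v>R$ where $u\ge a$. Hence there are regular values $s<R<s'$ with
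\[
 (C_1,C_0)\subset(\{v\le s'\},\{v\le s\})\subset(M_{<b},M_{<a}).
\]
After a small perturbation between these two levels, $v$ is a strictly
plurisubharmonic Morse function there. Its indices are at most $n$
\cite{AF}, so the middle pair has no homology above degree $n$.
\end{proof}

On a general domain the cohomology of a slab need not vanish in any
particular range of degrees. What survives is the following statement
about compact subsets.

\begin{proposition}\label{prop:interior}
Let $u$ be a real pluriharmonic function on a domain $\Omega\subset\C^n$,
let $C\subset\Omega$ be compact, and let $a<b$. For every $j\ne n$, the
restriction
\[
 H^j_c(\Omega[a,b))\longrightarrow H^j_c(C[a,b))
\]
is zero.
\end{proposition}

\begin{proof}
With $M$ as in Lemma~\ref{lem:envelope}, the map factors through
$H^j_c(M[a,b))\cong H_{m-j}(M_{<b},M_{<a})$. For $j<n$ this group vanishes
by Lemma~\ref{lem:runge}.

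Let $j>n$ and $\alpha\in H^j_c(M[a,b))$. By \eqref{eq:shift},
$\alpha=\sigma_\varepsilon\alpha'$ for some $\alpha'\in H^j_c(M[a',b'))$,
where $a'=a-\varepsilon$ and $b'=b-\varepsilon$. The restriction of
$\alpha$ to $C[a,b)$ is the image of $\alpha'$ under
\[
 H^j_c(M[a',b'))\to H^j(M_{\ge a'},M_{\ge b'})\to H^j(M_{>a'},M_{>b'})
 \to H^j(C_{\ge a},C_{\ge b})=H^j_c(C[a,b)).
\]
The first arrow forgets compact supports and the other two are
restrictions. The third group is zero by Lemma~\ref{lem:runge} applied to
$-u$.
\end{proof}

\section{Applications and examples}

We write $\deg(F,O,y)\in\F$ for the Brouwer degree modulo two of $F$ on a
bounded open set $O$ at a point $y\notin F(\partial O)$.

\subsection{Boundary data and injectivity}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
For a linear functional $\ell\ne0$, the harmonic function $\ell\circ F$ is
not constant, since $F(\partial\Omega)=\partial D$. It is therefore
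strictly less than $\sup_D\ell$ in $\Omega$. These strict inequalities
define $D$, so Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Sufficiency is Theorem~\ref{thm:main}. Conversely, let $F:\Omega\to D$ be a
homeomorphism. It is proper and onto, so $F(\partial\Omega)=\partial D$.
Let $W$ run through small coordinate half-balls of $\overline D$ about
$y\in\partial D$. The sets $F^{-1}(W)$ form a neighborhood basis of
$F^{-1}(y)$ in $\overline\Omega$. Each is a manifold with boundary whose
interior is homeomorphic to $W\cap D$. By the collar theorem \cite{Brown}
it is contractible. Thus $F^{-1}(y)$ is acyclic by (T4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
Injectivity clearly implies (ii) and $X=\emptyset$. Assume (ii). If $X$
were not compact, we could find $z_k\in\Omega$ and $b_k\in\partial\Omega$
with $F(z_k)=F(b_k)$ and $z_k\to b\in\partial\Omega$. Injectivity on the
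boundary gives $b_k\to b$, contrary to (ii). So (ii) implies (iii).

It remains to deduce injectivity in two cases. If $X=\emptyset$, put
$K=\emptyset$. In the second case $X$ is compact and condition (b) holds.
The map $H^1_c(\Omega)\to H^1(\overline\Omega)$ is then injective, because
$\partial\Omega$ is connected, and it factors through $H^1_c(\R^m)=0$.
Hence $H^1_c(\Omega)=0$ and $\Omega$ has one end. So there is a compact
$K\subset\Omega$ containing $X$ with $\Omega\setminus K$ connected.

In both cases $F(\Omega\setminus K)$ lies in one component $D$ of the
complement of $\Gamma=F(\partial\Omega)$, and $\partial D=\Gamma$.
Theorems~\ref{thm:main} and~\ref{thm:collar} finish the proof once $D$ is
known to be bounded. If it is not, the degree vanishes on $D$, and
Lemma~\ref{lem:degree} gives $y\notin\overline D$ with
$\deg(F,\Omega,y)=1$. This is impossible when $K=\emptyset$. In the second
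case choose an open set $\Omega_0$ with $K\subset\Omega_0\Subset\Omega$.
The set $\R^m\setminus D$ is connected, since its boundary is, and it
misses $F(\partial\Omega_0)$. Thus $\deg(F,\Omega_0,\cdot)=1$ on a
neighborhood of it. In particular $F(\Omega)$ contains a neighborhood of
$\Gamma$, which contradicts the maximum principle for $|F|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:replace}]
The map $F\circ h^{-1}:D\to D$ extends continuously by the identity on
$\partial D$. It is therefore proper. By Lemma~\ref{lem:acyclic}, which
requires only continuity, it has odd degree and is simple over every
boundary point. These properties pass to $F$, and
Theorem~\ref{thm:proper} applies.
\end{proof}

\subsection{The remaining hypotheses}

\begin{example}[Unbounded targets]
Write $z=(x+is,z')$ and put $F(z)=(x^3-3xs^2+is,z')$. This proper
pluriharmonic map takes the half-space $\{s>0\}$ into itself and is a
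homeomorphism on its boundary. The points with $x=0$ and $x=\pm\sqrt3\,s$
have the same image. So Theorem~\ref{thm:main} fails for unbounded domains.
\end{example}

\begin{example}[A punctured target]
The harmonic map $z-1/\bar z$ is a diffeomorphism of $\{1<|z|<2\}$ onto
$\{0<|w|<3/2\}$, and it collapses the unit circle to a point. Thus the
necessity part of Corollary~\ref{cor:exact} does not hold for all targets.
\end{example}

\begin{example}[A fold along a slit]\label{ex:slit}
Let $\Omega=\{\cosh(s+i\theta):0<s<3,\ \theta\in\R\}$. This is the interior
of an ellipse with the segment $[-1,1]$ removed. The function $s=s(z)$ is
harmonic in $\Omega$ and continuous on $\overline\Omega$. Put
\[
 F(z)=z-2is(z).
\]
Then $F$ fixes the segment and translates the ellipse by $-6i$. Both
semiaxes exceed $10$, so the translated ellipse still encloses $[-1,1]$.
Let $D$ be its interior with that segment removed. The map
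$F:\partial\Omega\to\partial D$ is a homeomorphism.

For $0<s\le1$ we have $\Impart F\le\sinh s-2s<0$, so points of $\Omega$
near the segment go into $D$. Since $|\nabla s|\le1/\sinh s$, the Jacobian
is positive on the ellipse, and points of $\Omega$ near the ellipse also go
into $D$. Yet $F(i\sinh s)=i(\sinh s-2s)$ is not injective for $0<s<3$.
Hence conditions (a) and (b) cannot both be dropped from
Theorem~\ref{thm:collar}.
\end{example}

\appendix

\section{Proof of the invertibility theorems}\label{app}

\subsection{A general criterion and its kernel groups}\label{sec:setup}

Let $\Omega\subset\C^n$ be a domain, $D\subset\R^m$ a bounded domain, and
$F:\Omega\to\R^m$ a continuous map. Let $\Omega_0\Subset\Omega$ be open,
possibly empty, and suppose that $F$ maps $\Omega\setminus\Omega_0$
properly into $D$. Put
\[
 E=\R^m\setminus D,\qquad V_\eta=\{y:\operatorname{dist}(y,E)<\eta\}.
\]
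Fix $\delta>0$ so that $V=V_{2\delta}$ misses the compact set
$F(\partial\Omega_0)\subset D$. For $S\subset V$ write
\[
 U(S)=\{x\in\Omega\setminus\overline{\Omega_0}:F(x)\in S\},
 \qquad U=U(V),\qquad U_\eta=U(V_\eta).
\]
Then $F:U\to V\cap D$ is a proper map of $m$-manifolds, and
$\Omega\setminus U_\eta$ is compact for $0<\eta\le2\delta$. Consider two
conditions.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $F|_U$ has odd degree over each component of $V\cap D$ and is simple
over each point of $\partial D$.
\item Either $F|_{\Omega\setminus\Omega_0}$ extends to a continuous map
$\Phi:\Omega\to D$, or $H_n(\Omega)=0$.
\end{enumerate}

\begin{proposition}\label{prop:general}
If $F$ is pluriharmonic and satisfies \textup{(H1)} and \textup{(H2)}, then
$F$ is a real-analytic diffeomorphism of $\Omega$ onto $D$.
\end{proposition}

We assume these hypotheses until the end of Section~\ref{sec:fibers}.

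The following construction, familiar from surgery theory
\cite[Chapter~2]{Wall}, uses only the degree condition in (H1). Let
$S\subset V$ be locally closed, and choose an open $O\subset V\cap D$ in
which $S\cap D$ is closed. By (T2), the map
$F_*:H_{m-j}(U(O),U(O\setminus S))\to H_{m-j}(O,O\setminus S)$ defines a
transfer
\[
 \tau:H^j_c(U(S))\longrightarrow H^j_c(S\cap D).
\]
It does not depend on $O$, and it commutes with restriction and extension
by zero. Since the degree is odd, the projection formula gives
$\tau F^*=\mathrm{id}$ \cite[Section~VIII.10]{Dold}. With
$\K^j(S)=\ker\tau$ we obtain
\begin{equation}\label{eq:split0}
 H^j_c(U(S))=F^*H^j_c(S\cap D)\oplus\K^j(S).
\end{equation}

Next we attach $E$ to $\Omega$. Let $\Omega^+=\Omega\cup\{\infty\}$ be the
one-point compactification, and set
\[
 Z=\{(F(x),x):x\in\Omega\}\cup(E\times\{\infty\})\subset\R^m\times\Omega^+.
\]
This set is closed, because $F(x)$ approaches $\partial D$ as $x\to\infty$.
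So the first projection $f:Z\to\R^m$ is proper. We regard $Z$ as the
disjoint union of the open set $\Omega$, where $f=F$, and the closed set
$E$, where $f$ is the identity. The set
$U\cup E=f^{-1}(V)\setminus\Omega_0$ is both open and closed in
$f^{-1}(V)$. Hence the restriction $g:U\cup E\to V$ of $f$ is proper.

\begin{lemma}\label{lem:split}
For every locally closed $S\subset V$, pullback by $g$ and extension by
zero give an isomorphism
$H^j_c(S)\oplus\K^j(S)\to H^j_c(g^{-1}(S))$. The second summand restricts
to zero on $S\cap E$.
\end{lemma}

\begin{proof}
In the sequence (T1) for $S\cap E\subset S$, add the summand $\K^j(S)$ to
both $H^j_c(S\cap D)$ and $H^j_c(S)$, with the identity map between the two
copies. The resulting exact sequence maps to the sequence (T1) for
$S\cap E\subset g^{-1}(S)$. The map is the identity on $H^j_c(S\cap E)$,
and by \eqref{eq:split0} it is an isomorphism on the terms for the open
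complements. The five lemma gives the first assertion, and exactness gives
the second.
\end{proof}

Simplicity passes from points to compact pairs in the boundary.

\begin{lemma}\label{lem:pairs}
Let $P_0\subset P_1\subset\partial D$ be compact, with open neighborhoods
$W_0\subset W_1\subset V$. For every $\lambda\in H^i(U(W_1),U(W_0))$ there
are smaller open neighborhoods $O_0\subset O_1$ of $P_0,P_1$ such that the
restriction of $\lambda$ to $(U(O_1),U(O_0))$ lies in
$F^*H^i(O_1\cap D,O_0\cap D)$.
\end{lemma}

\begin{proof}
Let $\iota:V\cap D\to V$ be the inclusion. Pullback by $F|_U$ is a morphism
$R\iota_*\F\to R(\iota\circ F|_U)_*\F$ of complexes of sheaves on $V$. Over
an open set $O$ it induces $F^*:H^i(O\cap D)\to H^i(U(O))$. This map is
injective, because it is dual to the surjection $\tau$. By simplicity it
becomes surjective in the limit over the neighborhoods of a point of
$\partial D$. So the morphism is a quasi-isomorphism on each stalk over
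$\partial D$, and it induces isomorphisms on the cohomology of $P_0$ and of
$P_1$. By (T4), $F^*$ is an isomorphism in the limit over the neighborhoods
of either set. The five lemma gives the same for pairs of neighborhoods.
\end{proof}

\subsection{Slabs and half-spaces}

Fix a linear functional $\ell$ of norm one. Slabs in the target are formed
with $\ell$, and slabs in $Z$ with $\ell\circ f$.

\begin{lemma}\label{lem:slab}
For all $a<b$ and $j\ne n$, we have $H^j_c(Z[a,b))=0$.
\end{lemma}

\begin{proof}
By subdivision and (T1), we may assume that $b-a<\delta$. By
\eqref{eq:shift}, it then suffices to prove that
$\sigma_\varepsilon\alpha=0$ whenever $0<\varepsilon<b-a<\delta$ and
$\alpha\in H^j_c(Z[a,b))$. Let $p$ be the orthogonal projection onto
$\ker\ell$. For an open or closed set $Q\subset\ker\ell$, put
\[
 T(Q)=\{y\in\R^m:p(y)\in Q,\ a\le\ell(y)<b\}.
\]
This set is fibered by half-open intervals, so $H^*_c(T(Q))=0$ by (T3).

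\emph{Step 1: moving the class into $\Omega$.}
Let $T=T(Q)$ for the closed set $Q=p(E\cap\{a\le\ell\le b\})$. Then
$E[a,b)\subset T\subset V_\delta$, and
$g^{-1}(T)=f^{-1}(T)\setminus\Omega_0$ is closed in $Z[a,b)$. By
Lemma~\ref{lem:split}, the restriction of $\alpha$ to $g^{-1}(T)$ lies in
the summand $\K^j(T)$. Hence $\alpha$ restricts to zero on $E[a,b)$. By
(T1), it is the extension by zero of a class on $\Omega[a,b)$.

\emph{Step 2: moving it to the boundary.}
Let $0<\eta\le\delta$. The complement of $g^{-1}(V_\eta)$ in $Z$ is the
compact set $C=\Omega\setminus U_\eta$. By Step~1 and
Proposition~\ref{prop:interior}, $\alpha$ restricts to zero on $C[a,b)$.
So (T1) and Lemma~\ref{lem:split} show that $\alpha$ is the extension by
zero of a class
\[
 g^*\beta_\eta+\kappa_\eta,\qquad \beta_\eta\in H^j_c(V_\eta[a,b)),\quad
 \kappa_\eta\in\K^j(V_\eta[a,b)).
\]
For the open set $Q'=p(V_\delta[a,b))$ we have open inclusions
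$V_\eta[a,b)\subset T(Q')\subset V[a,b)$. Therefore $\beta_\eta$ extends to
the zero class on $V[a,b)$, and $\alpha$ is the extension by zero of
$\kappa_\eta$ alone. By (T2), $\kappa_\eta$ corresponds to a class
$c_\eta\in H_{m-j}((U_\eta)_{<b},(U_\eta)_{<a})$ with
\begin{equation}\label{eq:kernel}
 F_*c_\eta=0\quad\text{in }
 H_{m-j}\bigl((V_\eta\cap D)_{<b},(V_\eta\cap D)_{<a}\bigr).
\end{equation}

\emph{Step 3: vanishing after a shift.}
Put $a'=a+\varepsilon$ and $b'=b+\varepsilon$, and let $\mu$ be any linear
functional on $H^j_c(Z[a',b'))$. Composing $\mu$ with extension by zero
gives a functional on $H^j_c(U[a',b'))$. By (T2) this is a class
$\lambda\in H^{m-j}(U_{<b'},U_{<a'})$, and
\[
 \mu(\sigma_\varepsilon\alpha)=\lambda(c_\eta)\qquad(0<\eta\le\delta).
\]
Apply Lemma~\ref{lem:pairs} with $P_1=(\partial D)_{\le b}$,
$P_0=(\partial D)_{\le a}$, $W_1=V_{<b'}$ and $W_0=V_{<a'}$. It gives
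neighborhoods $O_1,O_0$ over which $\lambda=F^*\lambda'$. Since
$\overline D$ is compact, for small $\eta$ we have
$(V_\eta\cap D)_{<b}\subset O_1$ and $(V_\eta\cap D)_{<a}\subset O_0$. For
such $\eta$, \eqref{eq:kernel} gives
$\lambda(c_\eta)=\lambda'(F_*c_\eta)=0$. Thus every functional vanishes on
$\sigma_\varepsilon\alpha$.
\end{proof}

\begin{lemma}\label{lem:middle}
If $\Pi$ is a closed half-space whose interior contains the bounded set
$\overline D\cup F(\Omega)$, then $H^n_c(f^{-1}(\Pi))=0$.
\end{lemma}

\begin{proof}
Write $E'=E\cap\Pi$ and $Z'=f^{-1}(\Pi)=\Omega\cup E'$.

Suppose first that $H_n(\Omega)=0$, and let $\alpha\in H^n_c(Z')$.
Restriction to the compact set $\Omega\setminus U$ factors through
$H^n(\Omega)=0$. So $\alpha$ is the extension by zero of a class
$g^*\beta+\kappa$ with $\beta\in H^n_c(V\cap\Pi)$ and
$\kappa\in\K^n(V\cap\Pi)$. Its restriction to $E'$ equals that of $\beta$.
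The latter is zero, since $H^n_c(V\cap\Pi)\to H^n_c(E')$ factors through
$H^n_c(\Pi)=0$. Hence $\alpha$ comes from
$H^n_c(\Omega)\cong H_n(\Omega)=0$.

Now suppose that the extension $\Phi$ in (H2) exists. For small $\eta$ we
have $\Phi^{-1}(V_\eta)=U_\eta$. Thus $\Phi$ is proper of odd degree, and
its transfer $\tau$ agrees over $V_\eta\cap D$ with that of $F$. In
particular $\Phi^*:H^j_c(D)\to H^j_c(\Omega)$ is injective for all $j$.

We claim that it is onto for $j=n$. Let $\kappa\in H^n_c(\Omega)$ satisfy
$\tau\kappa=0$. Restriction to $\Omega\setminus U_\eta$ factors through
$H^n_c(\C^n)=0$, so $\kappa$ is the extension by zero of some
$\gamma\in H^n_c(U_\eta)$. It is then also the extension by zero of
$\gamma-\Phi^*\tau\gamma\in\K^n(V_\eta)$. Apply Lemma~\ref{lem:pairs} with
$P_1=\partial D$ and $P_0=W_0=\emptyset$. It shows that each
$\lambda\in H^n(\Omega)$ restricts on $U_\eta$ to a pullback from
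$V_\eta\cap D$ when $\eta$ is small. Hence $\lambda$ annihilates the
homology class dual to $\kappa$. So $\kappa=0$, which proves the claim.

The map $\Phi$ and the identity of $E'$ define a proper map $Z'\to\Pi$,
which agrees with $f$ outside $\overline{\Omega_0}$. Since $H^*_c(\Pi)=0$,
the connecting maps $H^{j-1}_c(E')\to H^j_c(D)$ are isomorphisms. By
naturality, the connecting map $H^{j-1}_c(E')\to H^j_c(\Omega)$ for $Z'$ is
onto for $j=n$ and injective for $j=n+1$. Exactness gives $H^n_c(Z')=0$.
\end{proof}

\begin{proposition}[Vanishing over half-spaces]\label{prop:half}
For every closed half-space $\Pi\subset\R^m$, we have
$H^*_c(f^{-1}(\Pi))=0$.
\end{proposition}

\begin{proof}
Write $\Pi=\{\ell\ge a\}$. For large $b$, the set $Z_{\ge b}$ is a closed
half-space in $E$. Hence $H^j_c(Z_{\ge a})\cong H^j_c(Z[a,b))$, which
vanishes for $j\ne n$ by Lemma~\ref{lem:slab}. For sufficiently negative
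$a_0<a$, the outer terms of the exact sequence
\[
 H^n_c(Z_{\ge a_0})\longrightarrow H^n_c(Z_{\ge a})\longrightarrow
 H^{n+1}_c(Z[a_0,a))
\]
vanish by Lemmas~\ref{lem:middle} and~\ref{lem:slab}.
\end{proof}

\subsection{Recovery of the fibers}\label{sec:fibers}

The next argument is a compactly supported version of
\cite[Proposition~A.3 and Lemma~A.4]{KZ}. Its incidence space is the one
behind the Fourier--Sato transform \cite[Section~3.7]{KS}; see also
\cite{Schapira}.

\begin{proof}[Proof of Proposition~\ref{prop:general}]
For $\Pi$ as in Lemma~\ref{lem:middle}, the set $Z\setminus f^{-1}(\Pi)$ is
an open half-space. Proposition~\ref{prop:half} therefore gives
$H^*_c(Z)\cong H^*_c(\R^m)$. Fix $y\in\R^m$, and put $A=f^{-1}(y)$ and
\[
 I=\{(z,\xi)\in Z\times\R^m:\langle f(z)-y,\xi\rangle\ge0\}.
\]
Both $A\times\R^m$ and $Z\times\{0\}$ are closed subsets of $I$. The
complement of the first projects to $Z\setminus A$ with closed half-spaces
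as fibers. The complement of the second projects to $\R^m\setminus\{0\}$,
and its fibers are preimages of closed half-spaces under $f$. By (T3) and
Proposition~\ref{prop:half}, $H^*_c$ vanishes on both complements. Hence
\[
 H^j(A)\cong H^{j+m}_c(A\times\R^m)\cong H^{j+m}_c(I)\cong H^{j+m}_c(Z)
 \cong H^{j+m}_c(\R^m),
\]
and $A$ is acyclic.

If $y\in E$, then $A$ is the disjoint union of the point $y\in E\subset Z$
and the compact set $F^{-1}(y)\subset\Omega_0$. As $A$ is connected, the
latter set is empty. Thus $F(\Omega)\subset D$.

If $y\in D$, then $A=F^{-1}(y)$ is a compact real-analytic subset of
$\Omega$. Such a set is triangulable \cite{Loj}, and if its dimension is
$d$, it carries a nonzero class in $H_d(A)$
\cite[Theorem~3.7]{BorelHaefliger}. Acyclicity forces $d=0$, and then $A$
is one point. So $F:\Omega\to D$ is bijective. By the pluriharmonic Lewy
theorem \cite[Theorem~1.6]{KZ}, \cite[Theorem~1.3]{ZW}, an injective
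pluriharmonic map from a domain in $\C^n$ to $\R^{2n}$ has nowhere
vanishing Jacobian. The inverse of $F$ is therefore real analytic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
A homeomorphism has odd degree and is simple over every boundary point.
For the converse, apply Proposition~\ref{prop:general} with
$\Omega_0=\emptyset$ and $\Phi=F$.
\end{proof}

\subsection{Acyclic boundary maps}

In the next two lemmas, $\Omega\subset\R^m$ is a bounded domain and
$F:\overline\Omega\to\R^m$ is only assumed continuous. We write
$\varphi=F|_{\partial\Omega}$.

\begin{lemma}\label{lem:degree}
If $\varphi$ is an acyclic map onto $\Gamma=F(\partial\Omega)$, then
$\deg(F,\Omega,y)=1$ for some $y\notin\Gamma$.
\end{lemma}

\begin{proof}
For $y\notin\Gamma$, let $\gamma_y$ be the restriction to $\Gamma$ of the
generator of $H^{m-1}(\R^m\setminus\{y\})$. By Alexander duality these
classes span $H^{m-1}(\Gamma)$, and $H^m(\overline\Omega)=0$. By (T3) and
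(T1), the composite
\[
 H^{m-1}(\Gamma)\xrightarrow{\ \varphi^*\ }H^{m-1}(\partial\Omega)
 \longrightarrow H^m_c(\Omega)=\F
\]
is onto. It takes $\gamma_y$ to $\deg(F,\Omega,y)$.
\end{proof}

\begin{lemma}\label{lem:acyclic}
Let $D$ be a bounded domain and let $\varphi:\partial\Omega\to\partial D$
be acyclic. Suppose that $F(\Omega\setminus K)\subset D$ for a compact
$K\subset\Omega$, and that condition \textup{(a)} or \textup{(b)} of
Theorem~\ref{thm:collar} holds. Then \textup{(H1)} and \textup{(H2)} hold
for every open $\Omega_0$ with $K\subset\Omega_0\Subset\Omega$.
\end{lemma}

\begin{proof}
The map $F:\Omega\setminus\Omega_0\to D$ is proper, so the notation of
Section~\ref{sec:setup} applies. Condition (H2) is immediate.

\emph{The degree.} We first show that $\deg(F,\Omega_0,y)=0$ for $y\in V$.
Each point of $V$ is joined to $E$ by a segment in $V$, so we may take
$y\in E$. In case (a), $F$ agrees on $\partial\Omega_0$ with a map of
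$\overline{\Omega_0}$ that omits $y$. In case (b), $\partial D$ is
connected, so $E$ is connected and unbounded. The degree vanishes in both
cases. By additivity,
\[
 \deg(F,\Omega\setminus\overline{\Omega_0},y)=\deg(F,\Omega,y)
 \qquad(y\in V\setminus\partial D).
\]
The left side is zero for $y\notin\overline D$. By Lemma~\ref{lem:degree},
the constant value of $\deg(F,\Omega,\cdot)$ on $D$ must be $1$. Thus
$F|_U$ has odd degree over each component of $V\cap D$, and the groups
$\K^j$ are defined.

\emph{Simplicity.} Extend $F$ continuously to $\R^m$. Fix $y\in\partial D$
and an open neighborhood $W\subset V$ of $y$, and put
\[
 B=\{x\in\R^m\setminus\overline{\Omega_0}:F(x)\in W\}.
\]
This is an open neighborhood of $\varphi^{-1}(y)$. Its closed subset
$B\cap\overline\Omega=U(W)\cup\varphi^{-1}(W)$ is mapped properly by $F$
into $W\cap\overline D$.

We claim that extension by zero embeds $\K^j(W)$ in $H^j_c(B)$. Suppose
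that $\kappa\in\K^j(W)$ becomes zero on $B$. Then it also becomes zero on
$B\cap\overline\Omega$. By (T1), it is the image of a class in
$H^{j-1}_c(\varphi^{-1}(W))$ under the connecting map. By (T3), that class
is a pullback from $W\cap\partial D$. Naturality gives
$\kappa\in F^*H^j_c(W\cap D)$, so $\kappa=0$ by \eqref{eq:split0}.

In terms of homology, the claim says that the kernel of
$F_*:H_i(U(W))\to H_i(W\cap D)$ injects into $H_i(B)$. Given
$\lambda\in H^i(U(W))$, we can therefore choose
$\widetilde\lambda\in H^i(B)$ that agrees with $\lambda$ on this kernel.
Since $\varphi^{-1}(y)$ is acyclic, (T4) gives a neighborhood $B'\subset B$
of it on which $\widetilde\lambda$ is zero if $i>0$ and constant if $i=0$.
The preimage of $y$ in the compact set $\overline\Omega\setminus\Omega_0$
is $\varphi^{-1}(y)$, so $U(W')\subset B'$ for some open neighborhood
$W'\subset W$ of $y$. Hence $\lambda$ annihilates the kernel of
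$F_*:H_i(U(W'))\to H_i(W'\cap D)$; for $i=0$ we use that classes in this
kernel have zero augmentation. As the coefficients form a field,
$\lambda|_{U(W')}$ lies in $F^*H^i(W'\cap D)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:collar}]
Theorem~\ref{thm:main} is case (a) of Theorem~\ref{thm:collar} with
$K=\emptyset$. In either case of the latter theorem,
Lemma~\ref{lem:acyclic} and Proposition~\ref{prop:general} show that $F$ is
a real-analytic diffeomorphism of $\Omega$ onto $D$. If $\varphi$ is also
injective, then $F:\overline\Omega\to\overline D$ is a continuous bijection
of compact sets, and so a homeomorphism.
\end{proof}

\end{document}
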